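\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\G}{\mathcal G}
\newcommand{\Lap}{\mathcal L}
\newcommand{\D}{\bar{\mathcal D}}
\newcommand{\h}{\mathfrak h}
\newcommand{\eb}{\bar\epsilon}
\newcommand{\gt}{\tilde g}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Vpt}{V_{\rm pt}}
\newcommand{\Ipt}{\tilde I_{\rm pt}}
\newcommand{\hl}{h_{\rm lead}}
\newcommand{\hr}{h_{\rm red}}

\title{A short proof of the stability estimates in the\\ Brydges--Slade renormalisation group method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Part~IV of the renormalisation group series of Brydges and Slade contains the nonperturbative estimates for the supersymmetric field theory of the $4$-dimensional weakly self-avoiding walk. These are stability of the interaction, a third-order bound on the error of perturbation theory, a bound on Gaussian expectations, and the crucial contraction. We give a shorter proof of all of them. A Taylor estimate between two arbitrary lengths replaces both an induction on scales and the contraction estimates of part~II. A variance identity gives the Sobolev inequality. A single estimate for an interpolated interaction reduces the perturbative bounds to algebra. Some of the original statements need correction in boundary cases, and we identify these.
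\end{abstract}

\section{Introduction}

The method of \cite{I,II,III,IV,V} underlies the proofs of logarithmic corrections for the weakly self-avoiding walk and the $|\varphi|^4$ model in dimension four \cite{saw,phi4}. The main result of its fourth part is a set of eight estimates, \cite[Propositions~2.1--2.8]{IV}. We prove all eight, with fermions, observables and complex coupling constants, and for both pairs of norms. A few of the printed statements fail in boundary cases, such as the large-field norm at scale zero. We prove the corrected statements, and list every difference in Section~\ref{sec:compare}.

No result of \cite{IV} is used. From \cite{I} we take six general facts about the norms, stated below as (N1)--(N6). From \cite{II} we take the definition of $\Loc$ and none of its estimates. From \cite{III} we take the covariance decomposition and the fact that perturbation theory preserves the form of the potential.

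The framework and the results are due to Brydges and Slade, and the norms go back to \cite{BY}. The second-order cancellation in Section~\ref{sec:pt} is that of \cite{III,IV}. Taylor approximation of test functions appears in \cite{Bry,II,ABKM}, and Lemma~\ref{lem:contract}(ii) is a form of \cite[Proposition~3.11]{I}. Lemma~\ref{lem:quartic} follows the treatment of $e^{-g\tau^2}$ in \cite{I,book}. The sum over distances in Section~\ref{sec:W} is classical power counting \cite{Riv}, and Cauchy estimates in the coupling constants are used in \cite{V}. The closest later works are the book \cite{book}, which streamlines the method for the hierarchical model, and Park's extension \cite{Park} to $d\ge4$. Both treat bosons only.

The remainder of this section contains the definitions and an overview. Section~\ref{sec:main} states the results, numbered as in \cite{IV}. Sections~\ref{sec:scale}--\ref{sec:last} contain the proofs.

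\subsection{Object of study}

\subsubsection{Covariances and fields}

Let $\Lambda=\Z^4/L^N\Z^4$, with $N\ge2$ and $L$ large. The decomposition of \cite{III} gives translation invariant covariances $C_i$ with
\begin{equation}\label{e:cov}
C_{i;x,x'}=0\ \text{ if }|x-x'|\ge\tfrac12L^i,\qquad
|\nabla_x^\alpha\nabla_{x'}^\beta C_{i;x,x'}|\le c\chi_iL^{-(i-1)(2+|\alpha|+|\beta|)} .
\end{equation}
Here $\chi_i=\Omega^{-(i-j_\Omega)_+}$, where $\Omega>1$ is fixed and $j_\Omega$ is the mass scale. For the masses considered in \cite{IV}, the last covariance $C_{N,N}$ on the torus obeys the second bound with $i=N$. Let $w_j=\sum_{i\le j}C_i$. In the step from scale $j$ to scale $j+1$ we write $C=C_{j+1}$ if $j+1<N$, and $C=C_{N,N}$ otherwise.

The set $\B_j$ consists of the blocks of side $L^j$ which pave $\Lambda$. A $j$-polymer $X$ is a union of $|X|_j$ such blocks, and $\overline X$ is the smallest $(j+1)$-polymer containing it. A \emph{small set} is a connected polymer with at most $16$ blocks. The union of the small sets that meet $X$ is $X^\Box$.

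The algebra $\N$ consists of the elements
\[
F=F_\varnothing+\sigma F_a+\bar\sigma F_b+\sigma\bar\sigma F_{ab},\qquad\sigma^2=\bar\sigma^2=0 .
\]
Each $F_\iota$ is an even form in the fermion fields $\psi,\bar\psi$, with coefficients that are functions of the boson field $\phi\in\mathbb C^\Lambda$. We write $\pi_*F=F-F_\varnothing$. The elements depending only on fields in $X$ form $\N(X)$. Two points $a,b\in\Lambda$ are fixed, with $j_{ab}=\lfloor\log_L(2|a-b|)\rfloor<N$. We call $F$ \emph{admissible} if it is gauge invariant, and $F_{ab}=0$ in case $j<j_{ab}$. Gauge invariance implies that $F_a,F_b$ vanish at zero field.

Let $\tau_x=\phi_x\bar\phi_x+\psi_x\bar\psi_x$ and $\tau_{\nabla\nabla}=\frac12\sum_{|e|=1}(\nabla^e\phi\nabla^e\bar\phi+\nabla^e\psi\nabla^e\bar\psi)$. Let $\tau_\Delta$ be the symmetrised form of $\phi(-\Delta\bar\phi)+\psi(-\Delta\bar\psi)$. The space $\Q$ consists of the polynomials
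\[
V_x=g\tau_x^2+\nu\tau_x+z\tau_{\Delta,x}+y\tau_{\nabla\nabla,x}
-1_{x=a}(\lambda^a\sigma\bar\phi_a+\tfrac12q^a\sigma\bar\sigma)
-1_{x=b}(\lambda^b\bar\sigma\phi_b+\tfrac12q^b\sigma\bar\sigma)
\]
with complex coefficients, and $V(X)=\sum_{x\in X}V_x$.

The map $\theta$ adds a fluctuation field to each boson and fermion field. The bosonic fluctuation is $\xi$, and $\E$ integrates the fluctuations with covariance $C$. On polynomials, $\E\theta=e^{\Lap}$, where $\Lap=\Lap_C=\sum_{x,x'}C_{x,x'}(\partial_{\phi_x}\partial_{\bar\phi_{x'}}+\partial_{\psi_x}\partial_{\bar\psi_{x'}})$. In particular $e^\Lap V=V+2gC_{0,0}\tau$.

\subsubsection{The $T_\phi$ semi-norm}

Fix integers $p_\Phi\ge4$ and $p_\N\ge6$. A test function $f$ has components $f^{(n)}$, $n\ge0$. These are functions of $n$ lattice points, each labelled by one of $\phi,\bar\phi,\psi,\bar\psi$, with at most $p_\N$ bosonic labels. For a length $R$ and a weight $\h$, let
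\[
\|f\|_{\Phi(R,\h)}=\sup\h^{-n}R^{|\alpha|}|\nabla^\alpha f^{(n)}|,
\]
where $\alpha$ has at most $p_\Phi$ differences in each argument.

Let $\langle F,f\rangle_\phi$ be the pairing of $f$ with the Taylor coefficients of $F$ at $\phi$. Then $\|F_\iota\|_{T_\phi(R,\h)}$ is the supremum of $|\langle F_\iota,f\rangle_\phi|$ over $\|f\|_{\Phi(R,\h)}\le1$. It increases with $\h$ and decreases with $R$. Finally,
\[
\|F\|_{T_\phi}=\sum_\iota\h_\sigma^{|\iota|}\|F_\iota\|_{T_\phi},
\]
with $|\iota|=0,1,1,2$ for $\iota=\varnothing,a,b,ab$.

We write $\|\phi\|_{\Phi(X)}$ for the infimum of $\|\phi-f\|_\Phi$ over $f$ vanishing on $X$, and $\|\phi\|_{\tilde\Phi(X)}$ for the infimum over $f$ affine on $X$. The semi-norm $T_{\phi\sqcup\xi}(\h\sqcup\h')$ is defined in the same way on functions of the fields and the fluctuations, the latter having weight $\h'$.

The following facts are \cite[Propositions~3.7, 3.10, 3.12 and 3.18--3.20]{I}.
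\begin{itemize}
\item[(N1)] $\|FF'\|_{T_\phi}\le\|F\|_{T_\phi}\|F'\|_{T_\phi}$.
\item[(N2)] If $F\in\N(X)$ is a polynomial of degree $n\le p_\N$, then $\|F\|_{T_\phi}\le\|F\|_{T_0}(1+\|\phi\|_{\Phi(X)})^n$.
\item[(N3)] $\|\theta F\|_{T_{\phi\sqcup\xi}(\h\sqcup\h')}\le\|F\|_{T_{\phi+\xi}(\h+\h')}$.
\item[(N4)] On polynomials of degree $n$, the operator $e^{\pm\Lap}$ has $T_0$ operator norm at most $e^{n^2\|C\|_\Phi}$.
\item[(N5)] If $\|C\|_{\Phi(R,\h')}\le1$, then $\|\E F\|_{T_\phi(\h)}\le\E\|F\|_{T_{\phi\sqcup\xi}(\h\sqcup\h')}$.
\item[(N6)] Let $\Phi=\Phi(L^k,\h')$, and let $\Phi^+$ be the same norm with $p_\Phi+4$ in place of $p_\Phi$. There is a constant $c_G\in(0,1]$ such that, if $t\|C\|_{\Phi^+}\le c_G$, then
$\E\exp(t\sum_{B\subset X}\|\xi\|^2_{\Phi(B^\Box)})\le2^{|X|_k}$ for every $k$-polymer $X$. The sum is over $B\in\B_k$.
\end{itemize}
Facts (N1)--(N2) also hold for $T_{\phi\sqcup\xi}$.

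\subsubsection{Localisation and the interaction}

Call $F_\iota$ \emph{$d$-irrelevant} if $\langle F_\iota,p\rangle_0=0$ whenever $p$ is a polynomial test function with $n\le d$ arguments and total degree at most $d-n$.

Let $M_m$ run over the local monomials with $n_m$ fields and $k_m$ forward differences, where $n_m+k_m\le d$. In \cite{II}, $M_m$ is replaced by a symmetrised polynomial $P_m$ with the same $n_m,k_m$, which differs from $M_m$ by terms with more differences. If $F_\iota$ and $X\ne\varnothing$ are contained in a box, there is a unique sum $\sum_mc_mP_m(X)$ whose difference from $F_\iota$ is $d$-irrelevant.

The operator $\Loc_X$ replaces each $F_\iota$ by this sum, with $d=d_\iota$ and with $X$ replaced by $X(\iota)$. It gives zero if $X(\iota)$ is empty. Here $X(\varnothing)=X$, $X(a)=X\cap\{a\}$, $X(b)=X\cap\{b\}$ and $X(ab)=X\cap\{a,b\}$. Also $d_\varnothing=4$ and $d_{ab}=0$, while $d_a=d_b$ is $1$ at scales below $j_{ab}$ and $0$ at other scales.

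For polynomials $A,A'$, define
\[
F_w(A,A')=e^{\Lap_w}\big((e^{-\Lap_w}A)(e^{-\Lap_w}A')\big)-AA',\qquad
F_{\pi,w}(A,A')=F_w(A,A'_\varnothing)+F_w(\pi_*A,A').
\]
Thus $F_w(A,A')$ is the sum over all nonempty sets of Wick contractions between $A$ and $A'$. For $j<N$ and $j+1<N$ respectively, let
\begin{align*}
W_j(V,x)&=\tfrac12(1-\Loc_x)F_{\pi,w_j}(V_x,V(\Lambda)),\\
P(V,x)&=\tfrac12\Loc_xF_{\pi,w_{j+1}}(e^\Lap V_x,e^\Lap V(\Lambda))-\tfrac12e^\Lap\Loc_xF_{\pi,w_j}(V_x,V(\Lambda)).
\end{align*}
Each $\Loc$ acts at the scale of the accompanying $w$. This is the form of $P$ in \cite[Section~4.1]{IV}, and $P\in\Q$ by \cite{III}.

The definition of $F_w$ gives $F_{w+C}(e^\Lap A,e^\Lap A')=e^\Lap F_w(A,A')+F_C(e^\Lap A,e^\Lap A')$. Hence
\begin{equation}\label{e:key}
W_{j+1}(e^\Lap V,x)=e^\Lap W_j(V,x)+\tfrac12F_{\pi,C}(e^\Lap V_x,e^\Lap V(\Lambda))-P(V,x).
\end{equation}
When $j+1=N$, the polynomial $P$ is computed on a larger torus, and \eqref{e:key} is the definition of $W_N$.

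Let $W_j(V,X)=\sum_{x\in X}W_j(V,x)$ and $\Vpt=e^\Lap V-P$. For $B\in\B_j$, set
\begin{gather*}
I_j(B)=e^{-V(B)}(1+W_j(V,B)),\qquad \Ipt(B)=e^{-\Vpt(B)}(1+W_{j+1}(\Vpt,B)),\\
\delta I(B)=\theta I_j(B)-\Ipt(B).
\end{gather*}
A superscript $X$ denotes the product over the $j$-blocks of $X$.

\subsection{Overview of the proof}

The argument has three ingredients.

The first is a Taylor estimate between any two lengths $r\le R$ (Lemma~\ref{lem:taylor}). With $R=Lr$ it gives the crucial contraction and the rescaling of the large-field regulator. With $r$ equal to the distance between the two vertices in $W_j$, it bounds $W_j$ by a geometric series. The induction on scales in \cite[Section~4]{IV} is then unnecessary.

The second is the observation that the mean square of an affine function on a cube controls its value and its slope (Lemma~\ref{lem:sobolev}). This replaces \cite[Appendix~A]{IV}. Since the cube may be small, it also lets a single $j$-block control the field on a $(j+1)$-block.

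The third is a stability bound for every interpolation between $\Vpt$ and $\theta V$, multiplied by any polynomial (Lemma~\ref{lem:master}). All Taylor remainders of $\delta I$ have this form. Propositions~\ref{p:lead}--\ref{p:ip} therefore follow by counting powers of one small parameter, with no separate treatment of the individual terms or of the two norms.

\subsection{Parameters and domains}

At scale $j$ the length is $L^j$, and the weight $\h_j$ is one of
\[
\ell_j=\ell_0L^{-j},\qquad h_j=k_0\gt_j^{-1/4}L^{-j},
\]
where $\frac12\le\gt_{j+1}/\gt_j\le2$. Of the observable weight we assume only that $\h_{\sigma,j+1}/\h_{\sigma,j}$ is of order $L$ for $j<j_{ab}$, and of order $1$ otherwise.

For $B\in\B_j$, let $|\phi|_B$ be $\|\phi\|_{\Phi(B^\Box)}$ if $\h=\ell$, and $2^{-1/2}\|\phi\|_{\tilde\Phi(B^\Box)}$ if $\h=h$. In both cases the weight here is $\ell_j$. With $B_x$ the $j$-block containing $x$, the regulator is
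\[
\G_j(X,\phi)=\prod_{x\in X}\exp\big(L^{-4j}|\phi|_{B_x}^2\big).
\]
It is denoted $G_j$ when $\h=\ell$, and $\tilde G_j$ when $\h=h$. The case $\h=h$ is considered only at scales below $N$.

For $F$ attached to a polymer $X$, let $\|F\|_j=\sup_\phi\|F\|_{T_{\phi,j}}/\G_j(X,\phi)$. The norm after the step, written $\|\cdot\|_{j+1}$ in \cite{IV}, is
\[
\|F\|_+=\|F\|_{T_{0,j+1}}\quad(\h=\ell),\qquad
\|F\|_+=\sup_\phi\frac{\|F\|_{T_{\phi,j+1}}}{\tilde G_{j+1}(X,\phi)^\gamma}\quad(\h=h),
\]
with $\gamma\in(0,1]$ fixed. If $j+1=N$, then $\|F\|_+$ is instead the supremum of $\|F\|_{T_{\phi,N}}$ divided by a large, $L$-dependent power of $G_{N-1}(\Lambda,\phi)$; cf.\ \cite[Remark~1.4]{IV}.

With $R=L^j$, let $\epsilon_g=|g|\h^4R^4$ and
\[
\epsilon_V=\epsilon_g+|\nu|\h^2R^4+(|y|+|z|)\h^2R^2+(|\lambda^a|+|\lambda^b|)\h\h_\sigma+(|q^a|+|q^b|)\h_\sigma^2 .
\]
These agree with $\epsilon_{g\tau^2}$ and $\epsilon_V$ of \cite{IV} up to universal constants. The domain $\D_j$ consists of the admissible $V\in\Q$ with $|{\rm Im}\,g|<\frac15{\rm Re}\,g$ and
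\[
\epsilon_V\le A_L\gt_j\quad(\h=\ell),\qquad A^{-1}k_0^4\le\epsilon_g\le\epsilon_V\le Ak_0^4\quad(\h=h).
\]
We write $\D'_j$ for a domain with larger $A,A_L$, and with $\frac15$ replaced by a larger number below $\frac12$. All arguments apply equally to such domains. The small parameter is
\[
\eb=\chi_j^{1/2}\gt_j\quad(\h=\ell),\qquad\eb=\chi_j^{1/2}\gt_j^{1/4}\quad(\h=h).
\]

Constants are chosen in the following order: $A$ and $\gamma$; then $k_0$ small; then $L$ large; then $\ell_0\ge L$ large and $A_L$; finally $\sup_j\gt_j$ small. We write $\prec$ for an inequality up to a constant independent of $L,j,N$, and $\prec_L$ if the constant may depend on $L$.

Let $\hat\ell=\chi_{j+1}^{1/2}\ell_{j+1}$. By \eqref{e:cov} we can choose $\ell_0$ so that $\|C\|_{\Phi^+(L^{j+1},\hat\ell)}\le c_G/10$. Then (N5) applies with $\h'=\hat\ell$, at both lengths $L^j$ and $L^{j+1}$. Let $\hat G$ be $G_{j+1}$ with $\ell_{j+1}$ replaced by $\hat\ell$. By (N6) and the Cauchy--Schwarz inequality, for $j$-polymers $X,Y$,
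\begin{equation}\label{e:EG}
\E\big[\hat G(X,\xi)\,G_j(Y,\xi)^2\big]\le2^{|X|_j+|Y|_j}.
\end{equation}

\section{Main results}\label{sec:main}

In a bound on the norm $\|\cdot\|_+$ of an element, we set $\rho=L^2$ if $\h=h$, $j<j_{ab}$ and that element has a nonzero observable part. In all other cases $\rho=1$.

\subsection{Stability estimates}

The first proposition holds for arbitrary weights $\h,\h_\sigma$.

\begin{prop}\label{p:upper}
Let $V\in\Q$ with $|{\rm Im}\,g|\le\frac12{\rm Re}\,g$, and let $B\in\B_j$. Let $Y=B\setminus X$, where $X$ is empty or a small set of scale $j-1$. Let
\[
I^*=e^{-V(Y)}\prod_i(1+W_j(V,Y_i)),
\]
where $(Y_i)$ is either $B$ alone or any collection of $(j-1)$-blocks in $B$. Let $\omega=\sum_i\|W_j(V,Y_i)\|_{T_0}$, and let $u>0$ obey $u\ge6(L^8\omega)^{1/3}$. Write $s=\|\phi\|_{\Phi(B^\Box)}$ and $\tilde s=\|\phi\|_{\tilde\Phi(B^\Box)}$, and let $n\ge0$ be an integer.

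(i) For $j\le N$,
\begin{equation}\label{e:up1}
\|I^*\|_{T_\phi}(1+s)^n\le(2n/u)^n\,e^{O(\epsilon_V+u)(1+s^2)}.
\end{equation}

(ii) Let $1\le j<N$ and $\epsilon_V=O(\epsilon_g)$. For $q\ge0$ and $q_1=q+2u/\epsilon_g$,
\begin{equation}\label{e:up2}
\|I^*\|_{T_\phi}(1+s)^n\le(2n/u)^n\,e^{O((1+q_1^2)\epsilon_g+u)}\,e^{-q\epsilon_gs^2}\,e^{O(1+q_1)\epsilon_g\tilde s^2}.
\end{equation}
\end{prop}

The prefactor is $1$ when $n=0$. By (N1)--(N2), the right-hand sides also bound $\|I^*F\|_{T_\phi}/\|F\|_{T_0}$ for polynomials $F\in\N(B^\Box)$ of degree $n\le p_\N$.

In the next three propositions, $B\in\B_j$ and $V\in\D_j$. When $\h=h$ we assume $j\ge1$, except in Proposition~\ref{p:stab}(iii).

\begin{prop}\label{p:stab}
Let $F\in\N(B^\Box)$ be an admissible polynomial of degree at most $p_\N$. The following hold, also if any factors $1+W$ are omitted.

(i) $\|I_j(B)F\|_j\prec\|F\|_{T_{0,j}}$, $\ \|I_j(B)\|_j\le2$ and $\|I_j(B)^{-1}\|_{T_{0,j}}\le2$.

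(ii) For $j<N$, $\Ipt(B)$ obeys (i) with the regulator $\G_j(B)\G_{j+1}(B)^{\gamma/2}$. Moreover, $\|\Ipt(B)F\|_+\prec\rho\|F\|_{T_{0,j}}$ and $\|\Ipt(B)^{-1}\|_{T_{0,j+1}}\le2$. If $\rho=1$, then $\|\Ipt(B)\|_+\le2$.

(iii) Let $V\in\D_j\cap\D_{j+1}$ and $\hat B\in\B_{j+1}$, and let $X$ be empty or a small set of scale $j$. Then $\|\Ipt^{\hat B\setminus X}\|_+\le2$.
\end{prop}

\begin{prop}\label{p:analytic}
The elements $I_j(B)$, $\Ipt(B)$ and $I_j(B)^{-1}$, with or without their factors $1+W$, are analytic functions of $V\in\D_j$ in each norm in which Proposition~\ref{p:stab} bounds them.
\end{prop}

\begin{prop}\label{p:change}
Let $j<N$, and assume ${\rm Re}\,g\ge\gt_j/A$ if $\h=\ell$. Let $Q\in\Q$ obey $\epsilon_Q\prec\eb$, and let $\hat I$ be $I_j$ with $V-Q$ in place of $V$. Then $V-Q$ obeys the inequalities defining $\D_j'$, Propositions~\ref{p:stab}(i) and \ref{p:analytic} apply to $\hat I$, and
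\[
\|\hat I(B)-I_j(B)\|_j\prec\eb,\qquad\|\hat I(B)-I_j(B)(1+Q(B))\|_{T_{0,j}}\prec_L\eb^2 .
\]
\end{prop}

By Lemma~\ref{lem:loc}, the hypothesis on $Q$ is equivalent to $\max_B\|Q(B)\|_{T_0}\prec\eb$. (If $a,b$ share a block, only $q^a+q^b$ enters $\hat I$, and we may take $q^a=q^b$.)

\subsection{Perturbative interaction estimates}

For $Y,Y'\subset\Lambda$, let $c(Y,Y')=\frac12F_{\pi,C}(e^\Lap V(Y),e^\Lap V(Y'))$. For a small set $U$ of scale $j+1$ and a $(j+1)$-block $\hat B\subset U$, define
\[
\hl(U,\hat B)=\begin{cases}-c(\hat B,\Lambda\setminus\hat B)&U=\hat B,\\ \phantom{-}c(\hat B,U\setminus\hat B)&|U|_{j+1}=2,\\ \phantom{-}0&\text{otherwise.}\end{cases}
\]
Let $\hl(U)=\sum_{\hat B\subset U}\hl(U,\hat B)$, and let
\[
\hr(U)=\sum_{X:\,\overline X=U,\ |X|_j\le2}\Ipt^{-X}\,\E\,\delta I^X .
\]

\begin{prop}\label{p:lead}
For $0\le j<N$ and $V\in\D_j$, $\ \|\Ipt^U\hl(U,\hat B)\|_+\prec_L\eb^2$.
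\end{prop}

\begin{prop}\label{p:third}
For $0\le j<N$, $V\in\D_j$ and $|U|_{j+1}\in\{1,2\}$, $\ \|\Ipt^U(\hr(U)-\hl(U))\|_+\prec_L\eb^3$.
\end{prop}

\subsection{Bound on expectation and crucial contraction}

\begin{prop}\label{p:ip}
Let $j<N$ and $V\in\D_j$. Let $X,Y$ be disjoint $j$-polymers, not both empty, and let $F\in\N(Y^\Box)$ be admissible. If $\h=h$ and $X\ne\varnothing$, assume $j\ge1$. There are constants $\alpha_\E$, independent of $L$, and $C_L$ such that
\[
\|\E\,\delta I^X\theta F\|_+\le\rho\,\alpha_\E^{|X|_j+|Y|_j}(C_L\eb)^{|X|_j}\|F\|_j .
\]
The factor $\rho$ can be omitted when $X\ne\varnothing$.
\end{prop}

\begin{prop}\label{p:cl}
Let $0\le j<N$ and $V\in\D_j\cap\D_{j+1}$. Let $X$ be a small set of scale $j$, and let $U=\overline X$. Let $F\in\N(X^\Box)$ be admissible, with $F_\iota=0$ whenever $X(\iota)=\varnothing$. Let $D=\Ipt^X\Loc_X(\Ipt^{-X}F)$, with the factors $1+W_N$ omitted if $j+1=N$. Then
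\[
\|\Ipt^{U\setminus X}\E\theta F\|_+\prec\Gamma\|F\|_j+\|D\|_{T_{0,j}},\qquad\Gamma=L^{-5}+L^{-1}1_{X\cap\{a,b\}\ne\varnothing}.
\]
\end{prop}

The last term is at most the term $\|D\|_j$ which appears in \cite{IV}.

\subsection{Comparison with the original statements}\label{sec:compare}

The statements above differ from those of \cite{IV} in the following respects. A list of corrections to the series is kept at \cite{err}, and we claim no priority for any of these points.

\smallskip\noindent(a) \emph{Scale zero.} The restrictions to $j\ge1$ are absent from \cite{IV}, but they are needed. A $0$-block is a point $x$. Take $\phi$ affine near $x$, with $\phi_x=0$ and a large slope. Then $\tilde G_0=1$ and $\|e^{-g\tau_x^2}\|_{T_\phi}\ge1$, so \eqref{e:up2} fails for $q>0$. If $y<0$, then $e^{-V_x}$ and $e^{-V_{{\rm pt},x}}$ grow exponentially with the slope. This defeats Propositions~\ref{p:stab}--\ref{p:change}. It also defeats Proposition~\ref{p:ip}, since nothing in $\E\,\delta I$ cancels the part of $e^{-V_{{\rm pt},x}}W_1$ that depends on distant fields.

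\smallskip\noindent(b) \emph{Observables.} Let $j<j_{ab}$. The example $F=\sigma$ shows that Propositions~\ref{p:ip}--\ref{p:cl} need admissibility, which their proofs in \cite{IV} also use. The factor $\rho$ cannot be replaced by a constant independent of $L$. Indeed, for $F=\sigma\bar\phi_a\exp(-|\phi_a|^2/h_j^2)$, evaluation at the constant field $h_j$ shows that $\|\E\theta F\|_+/\|F\|_j$ is at least of order $L$.

\smallskip\noindent(c) \emph{Range of $W_{j+1}$.} This polynomial depends on fields outside the scale-$j$ set $B^\Box$, which forces the additional regulator in Proposition~\ref{p:stab}(ii). Also, $W_N$ wraps around the torus, so $\Loc_X$ cannot be applied to it.

\smallskip\noindent(d) \emph{Last step.} We take the first-order part of $\Vpt$ from the covariance $C_{N,N}$ that is actually integrated. With $C_N$ in its place, $\hr$ would contain a first-order multiple of $C_{N,N;0,0}-C_{N;0,0}$.

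\smallskip\noindent(e) \emph{Hypotheses left implicit.} Three conditions used in the proofs in \cite{IV} are explicit here: $\epsilon_V$ is of order $k_0^4$ when $\h=h$; $\omega$ controls the individual factors of $I^*$; and ${\rm Re}\,g$ is bounded below in Proposition~\ref{p:change}. The condition $V\in\D_{j+1}$ is stated because the $\nu$ term grows by $L^2$ under a change of scale.

The coupling constant domain $\mathcal D_j$ of \cite{IV}, on which its Proposition~2.8 is stated, lies in $\D_j\cap\D_{j+1}$ once the weight $h_\sigma$ of \cite{IV} is multiplied by $k_0^3$. This is immediate from the formula for $\epsilon_V$. The rescaling changes each norm by at most the factor $k_0^{-6}$. With the original weight, therefore, only constants are affected, including the explicit constant $2$.

\section{Estimates on change of scale}\label{sec:scale}

A \emph{box of size $r$} is a box with sides $O(r)$. We only use $r\le L^{N-1}$, so such boxes and their enlargements can be regarded as subsets of $\Z^4$.

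Let $K$ be such a box, and let $K'$ be its enlargement by $(2p_\Phi+1)r$. Choose $\vartheta$ equal to $1$ on $K$, supported within distance $r$ of $K$, with $|\nabla^\alpha\vartheta|\prec r^{-|\alpha|}$. Multiplication by $\prod_i\vartheta(x_i)$ and the Leibniz rule give the following \emph{cutoff principle}, for bounded $n$. If $r^{|\alpha|}|\nabla^\alpha u|\le M$ on $(K')^n$ for all $\alpha$ occurring in the $\Phi$ norm, then $u$ agrees on $K^n$ with a test function of $\Phi(r,1)$ norm $O(M)$.

\begin{lemma}\label{lem:taylor}
Let $1\le r\le R$, $1\le n\le4$ and $0\le m\le3$, and let $K$ be a box of size $r$. Let $f$ have $n$ arguments and $\|f\|_{\Phi(R,1)}\le1$. Then $f=p+\tilde f$ on $K^n$, where $p$ is a polynomial of degree at most $m$ and $\|\tilde f\|_{\Phi(r,1)}\prec(r/R)^{m+1}$.
\end{lemma}

\begin{proof}
Take a box slightly larger than $(K')^n$. Let $p$ be the polynomial whose forward differences of order at most $m$ agree with those of $f$ at its lowest corner, and let $u=f-p$. For $|\alpha|>m$ we have $\nabla^\alpha u=\nabla^\alpha f$, so $r^{|\alpha|}|\nabla^\alpha u|\le(r/R)^{m+1}$. Now sum from the corner along paths of length $O(r)$. This gives the same bound, up to a constant, for $|\alpha|=m,m-1,\dots,0$ in turn. Backward differences are translates of forward ones, up to sign. The cutoff principle provides $\tilde f$.
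\end{proof}

\begin{lemma}\label{lem:contract}
Let $1\le r\le R$, $\h'\le\h$ and $\h'\prec\h r/R$. Let unprimed norms have parameters $(r,\h)$, and primed norms $(R,\h')$. Let $F=F_\varnothing\in\N(K)$, with $K$ a box of size $r$.

(i) If $F$ is $d$-irrelevant, with $d\le4$, then $\|F\|_{T_0'}\prec(r/R)^{d+1}\|F\|_{T_0}$.

(ii) In general, $\|F\|_{T'_\phi}\prec(1+\|\phi\|_{\Phi'(K)})^5\big(\|F\|_{T'_0}+(r/R)^5\sup_{0\le t\le1}\|F\|_{T_{t\phi}}\big)$.
\end{lemma}

\begin{proof}
Let $\|f\|_{\Phi'}\le1$. The part of $f$ with more than $d$ arguments has $\Phi$ norm at most $(\h'/\h)^{d+1}$.

(i) The component $f^{(0)}$ pairs to zero with $F$. For $1\le n\le d$, apply Lemma~\ref{lem:taylor} to $f^{(n)}$ with $m=d-n$. The polynomial pairs to zero. The remainder has $\Phi$ norm $O((\h'/\h)^n(r/R)^{d-n+1})$, which is $O((r/R)^{d+1})$.

(ii) Take $d=4$ in the first observation. For $n\le4$, the $m$th derivative of $t\mapsto\langle F,f^{(n)}\rangle_{t\phi}$ is, up to combinatorial constants, $\langle F,f^{(n)}\otimes\phi^{\otimes m}\rangle_{t\phi}$. Expand about $t=0$ to order $4-n$. The Taylor coefficients are $O(\|F\|_{T_0'}\|\phi\|_{\Phi'}^m)$. The test function in the remainder has five arguments, so its $\Phi$ norm is $O((\h'/\h)^5\|\phi\|_{\Phi'}^{5-n})$. Finally, $\phi$ may be replaced by any field that agrees with it on $K$.
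\end{proof}

\begin{lemma}\label{lem:loc}
Let $K$ be a box of size $r$, let $X\subset K$ and $F=F_\varnothing\in\N(K)$, and let $\Loc_XF=\sum_mc_mP_m(X)$. Then
\[
|X|\,|c_m|\,\h^{n_m}r^{-k_m}\prec\|F\|_{T_0(r,\h)} .
\]
The same holds in each observable sector. In particular, $\|\Loc_XF\|_{T_0}\prec\|F\|_{T_0}$ for all $F\in\N(K)$.
\end{lemma}

\begin{proof}
Fix $x_0\in K$. Let $p_m$ be the product of binomial coefficients, of degree $k_m$ and centred at $x_0$, normalised so that $\langle M_{m,x_0},p_{m'}\rangle_0=\delta_{m,m'}$. For $x\in K$, the pairing $\langle P_{m,x},p_{m'}\rangle_0$ vanishes unless $n_m=n_{m'}$. It equals $\delta_{m,m'}$ if $k_m\ge k_{m'}$, and is $O(r^{k_{m'}-k_m})$ otherwise. The equations
\[
\langle F,p_{m'}\rangle_0=\sum_mc_m\langle P_m(X),p_{m'}\rangle_0
\]
are therefore triangular. By the cutoff principle, their left-hand sides are $O(r^{k_{m'}}\h^{-n_{m'}}\|F\|_{T_0})$. The bound follows by induction on $k_{m'}$. The last claim follows because $\|P_{m,x}\|_{T_0}\prec\h^{n_m}r^{-k_m}$.
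\end{proof}

\begin{lemma}\label{lem:plus}
(i) For $F$ attached to a $j$-polymer $X$,
\[
\|F\|_+\le\sup_\phi\frac{\|F\|_{T_{\phi,j+1}}}{\G_{j+1}(X,\phi)^{\gamma/2}\,\G_j(X,\phi)^2}.
\]
(ii) $\|F\|_{T_{\phi,j+1}}\prec L^2\|F\|_{T_\phi(L^j,\h_j/2)}$, with observable weight $\h_{\sigma,j}$ on the right. The factor $L^2$ can be omitted if $\pi_*F=0$, or if $j\ge j_{ab}$, or if $\phi=0$ and $F$ is admissible.
\end{lemma}

\begin{proof}
(i) Let $\h=\ell$. The denominator is $1$ at $\phi=0$, and for $j+1=N$ it is bounded by an $L$-dependent power of $G_{N-1}(\Lambda,\phi)$.

Let $\h=h$, and let the $j$-block $B$ lie in the $(j+1)$-block $\hat B$. Apply Lemma~\ref{lem:taylor}, with $n=m=1$, to $\phi-f$ for $f$ affine on $\hat B^\Box$. Since $\ell_{j+1}=\ell_j/L$, this gives $|\phi|_B\prec L^{-3}|\phi|_{\hat B}$. Hence $\tilde G_j^2\le\tilde G_{j+1}^{\gamma/2}$ for large $L$.

(ii) The semi-norm of each $F_\iota$ decreases, so only the growth of $\h_\sigma$ matters. In the last case, with $j<j_{ab}$, we have $F_{ab}=0$, and $F_a,F_b$ have no constant term. Their semi-norms thus gain a factor $2\h_{j+1}/\h_j\prec L^{-1}$, which cancels that growth.
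\end{proof}

\section{Estimates on field polynomials}\label{sec:W}

Let $\eta=\chi_j^{1/2}\ell_j/\h_j\le1$. On $\D_j$ we have $\eta\epsilon_V\prec_L\eb$. For polynomials of bounded degree, the $T_0$ semi-norms at adjacent scales differ by at most a power of $L$. We use this without comment in bounds of the form $\prec_L$.

\begin{prop}\label{p:W}
For all $V\in\Q$, $B\in\B_j$ and $Y\subset\Lambda$, the quantities
\[
\sum_{x\in B}\|W_j(V,x)\|_{T_{0,j}}\ \ (j\le N),\qquad
\sum_{x\in B}\|F_{\pi,C}(V_x,V(Y))\|_{T_{0,j}}\ \ \text{and}\ \ \epsilon_P\ \ (j<N)
\]
are $\prec_L\eta^2\epsilon_V^2$.
\end{prop}

\begin{proof}
Give a local monomial with $n$ fields and $k$ differences the weight $\h^nr^{-k}$, which bounds its $T_0(r,\h)$ semi-norm. A contraction replaces two fields by a kernel $\nabla^\alpha\nabla^\beta w$. Suppose that the kernels which occur are at most $\mu\h^2r^{-|\alpha|-|\beta|}$, with $\mu\prec_L1$. Every term of $F_w(A,A')$ has at least one contraction, so
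\begin{equation}\label{e:count}
\|F_w(A,A')\|_{T_0(r,\h)}\prec_L\mu\,{\rm weight}(A)\,{\rm weight}(A').
\end{equation}
Let $R=L^j$. For $w=C$ and $r=R$, we can take $\mu\prec_L\eta^2$ by \eqref{e:cov}. Only $O_L(R^4)$ points of $Y$ contribute, and this proves the bound on $F_{\pi,C}$.

\smallskip\noindent\emph{Bulk part of $W_j$, for $1\le j<N$.} Given $x,x'$, let $k\ge0$ be minimal with $|x-x'|_\infty\le L^k$. Put $r=L^k$ and $\h_r=\h_jR/r$. The term $F_{w_j}(V_x,V_{x'})$ vanishes unless $k\le j$, and it involves only the $C_i$ with $i\ge k$. By \eqref{e:cov}, its kernels are $O_L(\chi_kr^{-2-|\alpha|-|\beta|})$.

We apply \eqref{e:count} with parameters $(r,\h_r)$. Then $\mu\prec_L\chi_k(\ell_j/\h_j)^2$. Each bulk monomial of $V_x$ has at most four fields and differences in total, so it has weight $O(\epsilon_Vr^{-4})$. Next we apply $1-\Loc_x$, which is bounded by Lemma~\ref{lem:loc}. Lemma~\ref{lem:contract}(i) then takes us from length $r$ to length $R$ in one step:
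\[
\|(1-\Loc_x)F_{w_j}(V_{\varnothing,x},V_{\varnothing,x'})\|_{T_{0,j}}\prec_L(r/R)^5\,\chi_k(\ell_j/\h_j)^2\,\epsilon_V^2\,r^{-8}.
\]
There are $R^4$ choices of $x$, and $O(r^4)$ choices of $x'$ for each $k$. The total is therefore $\prec_L(\ell_j/\h_j)^2\epsilon_V^2\sum_{k\le j}\chi_kL^{k-j}$. The last sum is $O(\chi_j)$, because $\chi_k\le\Omega^{j-k}\chi_j$ and $L\ge2\Omega$.

\smallskip\noindent\emph{Observable part of $W_j$, for $1\le j<N$.} The $ab$ component of $F_{\pi,w_j}(V_x,V(\Lambda))$ is a constant, and $1-\Loc_x$ removes it. The $a$ component is nonzero only for $x=a$. By summation by parts it equals
\[
-2\lambda^a\sum_{x'}w_{j;a,x'}\big(2g\bar\phi\tau+\nu\bar\phi-(y+z)\Delta\bar\phi\big)_{x'} .
\]
The bracket has semi-norm $O(\epsilon_VR^{-4}\h_j^{-1})$, and $\sum_{x'}|w_{j;a,x'}|\prec_L\chi_jR^2$. Also $|\lambda^a|\h_\sigma\le\epsilon_V/\h_j$. The contribution is thus $\prec_L\chi_j(R\h_j)^{-2}\epsilon_V^2\le\eta^2\epsilon_V^2$, and $1-\Loc_a$ is bounded. The $b$ component is the same. Finally, $W_0=0$.

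\smallskip\noindent\emph{The polynomials $P$ and $W_N$.} For $j+1<N$, the identity \eqref{e:key}, the above bounds and (N4) give $\sum_{x\in B}\|P_x\|_{T_0}\prec_L\eta^2\epsilon_V^2$. Lemma~\ref{lem:loc} turns this into the bound on $\epsilon_P$. For $j+1=N$ we run this argument on the larger torus, and then \eqref{e:key} bounds $W_N$.
\end{proof}

We record three consequences for $V\in\D_j$. They use polarisation: a quadratic map with $\|W(V)\|\le K\epsilon_V^2$ obeys $\|W(V)-W(V')\|\prec K\epsilon_{V-V'}(\epsilon_V+\epsilon_{V'})$.

First, $\epsilon_{\Vpt-V}\prec_L\eta^2\epsilon_V$. The quartic part of $P$ vanishes when $g=0$, so polarisation also gives $|g_{\rm pt}-g|\prec_L\eb|g|$. Therefore
\begin{equation}\label{e:dom}
\Vpt\text{ obeys the inequalities of }\D_j',\text{ and those of }\D'_{j+1}\text{ if }V\in\D_{j+1}.
\end{equation}
Second, since $e^\Lap V-\Vpt=P$,
\begin{equation}\label{e:Wdiff}
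\|W_{j+1}(e^\Lap V,B)-W_{j+1}(\Vpt,B)\|_{T_0}\prec_L\eta^2\epsilon_V\epsilon_P\prec_L\eb^3 .
\end{equation}
Third, define $\delta_0=\theta V-e^\Lap V$ and $\delta V=\theta V-\Vpt=\delta_0+P$. Every monomial of $\theta V-V$ contains a fluctuation field, and $\hat\ell/\h_j\le\eta$. Hence
\begin{equation}\label{e:dV}
\|\delta_0(B)\|_{T_0(\h_j\sqcup\hat\ell)}+\|\delta V(B)\|_{T_0(\h_j\sqcup\hat\ell)}\prec_L\eb .
\end{equation}

\section{Proof of Propositions~\ref{p:upper}--\ref{p:change}}

For $Y\subset B\in\B_j$ and $R=L^j$, let $\|\phi\|_Y^2=R^{-4}\h^{-2}\sum_{x\in Y}|\phi_x|^2$. In the next two lemmas, $s$ and $\tilde s$ are as in Proposition~\ref{p:upper}.

\begin{lemma}\label{lem:quartic}
If $|{\rm Im}\,g|\le\frac12{\rm Re}\,g$, then for every $M\ge0$,
\[
\|e^{-V(Y)}\|_{T_\phi}\le\exp\big[c\epsilon_V(1+s^2)+cM^2\epsilon_g-M\epsilon_g\|\phi\|_Y^2\big],
\]
with a universal constant $c$.
\end{lemma}

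\begin{proof}
Fix $\phi$, let $t=|\phi_x|/\h$, and regard $t$ as a number. Then $\|\tau_x-\h^2t^2\|_{T_\phi}\le2\h^2(1+t)$, so $\|\tau_x^2-\h^4t^4\|_{T_\phi}\le4\h^4(1+t)^3$ by (N1). Also by (N1), $\|e^F\|_{T_\phi}\le e^{\|F\|_{T_\phi}}$. Since ${\rm Re}\,g\ge\frac45|g|$,
\[
\log\|e^{-g\tau_x^2}\|_{T_\phi}\le|g|\h^4\big(-\tfrac45t^4+4(1+t)^3\big)\le|g|\h^4\big(c(1+M^2)-Mt^2\big).
\]
Sum over $x\in Y$. The rest of $V(Y)$ has degree at most two, so its semi-norm is $O(\epsilon_V)(1+s^2)$ by (N2).
\end{proof}

\begin{lemma}\label{lem:sobolev}
If $j<N$ and $Y\subset B$ contains a cube $K$ of side $r\ge2$, then
\[
s^2\prec(R/r)^6\big(\|\phi\|_Y^2+\tilde s^2\big).
\]
\end{lemma}

\begin{proof}
We may take $\h=1$. Let $f(x)=f_0+v\cdot(x-x_K)$ on $B^\Box$, where $x_K$ is the centre of $K$. Then
\[
r^{-4}\sum_{x\in K}|f(x)|^2=|f_0|^2+\tfrac1{12}(r^2-1)|v|^2 .
\]
By the cutoff principle, $\|f\|_{\Phi(B^\Box)}^2\prec|f_0|^2+R^2|v|^2\prec(R/r)^6\|f\|_K^2$. Now use $s\le\|f\|_{\Phi(B^\Box)}+\|\phi-f\|_\Phi$ and $\|f\|_K\le\|\phi\|_Y+\|\phi-f\|_\Phi$, and minimise over $f$.
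\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:upper}]
Let $\omega_i=\|W_j(V,Y_i)\|_{T_0}$. Since $W_j$ has degree at most six, (N2) gives
\[
\|1+W_j(V,Y_i)\|_{T_\phi}\le1+\omega_i(1+s)^6\le e^{6\omega_i^{1/3}(1+s^2)} .
\]
There are at most $L^4$ factors, so $6\sum_i\omega_i^{1/3}\le u$ by H\"older's inequality. Also, $(1+s)^n\le(n/u)^ne^{u(1+s)}$. With Lemma~\ref{lem:quartic}, this gives
\[
\|I^*\|_{T_\phi}(1+s)^n\le(n/u)^n\exp\big[c(\epsilon_V+u)(1+s^2)+cM^2\epsilon_g-M\epsilon_g\|\phi\|_Y^2\big].
\]
The choice $M=0$ gives (i).

For (ii), $X$ has diameter at most $16R/L$, so $Y$ contains a cube of side at least $R/3$. By Lemma~\ref{lem:sobolev}, $\|\phi\|_Y^2\ge s^2/c_1-\tilde s^2$ for a constant $c_1$. Take $M=c_1(q+c(\epsilon_V+u)/\epsilon_g)$, which is $O(1+q_1)$.
\end{proof}

Now let $V\in\D_j'$, with $j\ge1$ if $\h=h$. Then $\omega\prec_L\eb^2$ by Proposition~\ref{p:W}. For fixed $n$ and $\delta>0$, we obtain
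\begin{equation}\label{e:basic}
\|I^*\|_{T_\phi}\le\tfrac32e^{\delta|\phi|_B^2},\qquad\|I^*\|_{T_\phi}(1+s)^n\prec e^{\delta|\phi|_B^2}.
\end{equation}
For $\h=\ell$, this is \eqref{e:up1} with $u$ a small constant. For $\h=h$, it is \eqref{e:up2} with $q=0$ and $u=\epsilon_g$, because $k_0$ is small and $\tilde s^2=2(\ell_j/h_j)^2|\phi|_B^2$.

The next lemma extends stability to include the fluctuation field. From now on, $T_{\phi\sqcup\xi}$ has length $L^j$ and weights $\h_j\sqcup\hat\ell$ unless otherwise stated. Given $\hat B\in\B_{j+1}$, we redefine
\begin{equation}\label{e:s}
s=\|\phi\|_{\Phi(\hat B^\Box)},\qquad\tilde s=\|\phi\|_{\tilde\Phi(\hat B^\Box)},\qquad\hat s=\|\xi\|_{\Phi(\hat B^\Box)} .
\end{equation}
These are computed at length $L^{j+1}$, with weight $\h_{j+1}$ for $\phi$ and $\hat\ell$ for $\xi$. They dominate the corresponding semi-norms at scale $j$.

\begin{lemma}\label{lem:master}
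Let $j<N$ and $V\in\D_j$, and let $Z\subset\hat B$ be a nonempty $j$-polymer. If $\h=h$, assume that $j\ge1$ or $Z=\hat B$. For numbers $t_B\in[0,1]$, let $H=\sum_{B\subset Z}(\Vpt(B)+t_B\delta V(B))$, summed over $j$-blocks. Then for every $n$, which may depend on $L$,
\[
\|e^{-H}\|_{T_{\phi\sqcup\xi}}(1+s+\hat s)^n\prec_L\G_{j+1}(Z,\phi)^{\gamma/2}\,\hat G(Z,\xi).
\]
\end{lemma}

\begin{proof}
On $B$, the exponent is $(1-t_B)\Vpt+t_B\theta V$. We apply Lemma~\ref{lem:quartic} to $(1-t_B)\Vpt$ at $\phi$, as \eqref{e:dom} permits. After (N3), we also apply it to $t_BV$ at $\phi+\xi$, with weight $2\h_j$.

If $\h=\ell$, take $M=0$. Then $\log\|e^{-H}\|_{T_{\phi\sqcup\xi}}\le O_L(\gt_j)(1+s^2+\hat s^2)$. This suffices, since $s=|\phi|_{\hat B}$ and $\gt_j$ is small.

If $\h=h$, then $\epsilon_g$ and $\epsilon_V$ are of order one for both $V$ and $\Vpt$. Let $\zeta=\hat s\,\hat\ell/h_j$. Then $\|\phi+\xi\|_B^2\ge\frac12\|\phi\|_B^2-\zeta^2$. With constants $C_1,c_2>0$ depending on $L$, we obtain
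\[
\log\big(\|e^{-H}\|_{T_{\phi\sqcup\xi}}(1+s)^n\big)\le C_1\big(1+M^2+s^2+(1+M)\zeta^2\big)-c_2M\sum_{B\subset Z}\|\phi\|_B^2 .
\]
The set $Z$ contains a cube of side at least $\max\{2,L^j\}$. Lemma~\ref{lem:sobolev}, at scale $j+1$, therefore gives $s^2\prec_L\sum_{B\subset Z}\|\phi\|_B^2+\tilde s^2$. For $M$ large depending on $L$, the right-hand side above is thus $O_L(1+\tilde s^2+\zeta^2)$. Finally,
\[
\tilde s^2+\zeta^2\prec_L\gt_j^{1/2}\big(|\phi|_{\hat B}^2+\hat s^2\big),\qquad(1+\hat s)^n\prec_L\hat G(Z,\xi)^{1/2},
\]
and $\gt_j$ is small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:stab}]
The bounds on inverses follow from (N1). Indeed, $V(B)$, $\Vpt(B)$ and the $W$ terms have small $T_0$ semi-norms at the relevant scales. The rest of (i) is \eqref{e:basic} with (N2). Part (iii) is \eqref{e:basic} for $\Vpt$ at scale $j+1$, by \eqref{e:dom} and Lemma~\ref{lem:plus}(i).

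For (ii), Lemma~\ref{lem:master}, with $Z=B$, $t_B=0$ and $\xi=0$, gives
\[
\|e^{-\Vpt(B)}W_{j+1}(\Vpt,B)F\|_{T_{\phi,j}}\prec_L\eb^2\|F\|_{T_{0,j}}\,\G_{j+1}(B,\phi)^{\gamma/2}.
\]
This term is negligible at both scales, by Lemma~\ref{lem:plus}. It remains to treat $e^{-\Vpt(B)}$, which obeys \eqref{e:basic}. This proves the claims at scale $j$. The bound on $\|\Ipt(B)F\|_+$ follows from Lemma~\ref{lem:plus}; when $\|\cdot\|_+$ is the $T_0$ semi-norm, we apply that lemma to $F$ and use (N1).

If $\rho=1$, the restriction of $\Vpt$ to $B$ still obeys the bounds of $\D_j'$ when $\h_{\sigma,j}$ is replaced by $\h_{\sigma,j+1}$. By monotonicity in length and weight, \eqref{e:basic} then gives $\|e^{-\Vpt(B)}\|_+\le\frac32$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:analytic}]
Each $V\in\D_j$ is the centre of a polydisc of coupling constants contained in some $\D_j'$. The norm of the element in question is bounded on this polydisc. For each fixed $\phi$, its Taylor coefficients in the fields are holomorphic in the coupling constants. Apply Cauchy's estimate at each $\phi$, and divide by the regulator. This bounds the coefficients of the power series in the coupling constants geometrically in norm. The series therefore converges in norm on every smaller polydisc.
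\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:change}]
The quartic coefficient of $Q$ is $O(\ell_0^{-4}\gt_j)$ if $\h=\ell$, and $O(\gt_j^{5/4})$ if $\h=h$. Hence $V-tQ$ obeys the inequalities of $\D_j'$ for all $t\in[0,1]$. By \eqref{e:basic} and Proposition~\ref{p:W}, the $W$ terms in $\hat I$ and $I_j$ have norm $O_L(\eb^2)$. The first bound follows from \eqref{e:basic} and
\[
e^{-(V-Q)}-e^{-V}=\int_0^1e^{-(V-tQ)}Q\,dt .
\]
The second follows from (N1) and $\|e^{Q(B)}-1-Q(B)\|_{T_0}\prec\eb^2$.
\end{proof}

\section{Proof of Propositions~\ref{p:lead}--\ref{p:third}}\label{sec:pt}

Fix a block $\hat B$ of $U$. We may assume $|U|_{j+1}\le2$, so that all polynomials below depend only on fields in $\hat B^\Box$. Say that a polynomial $Q$ has \emph{order $k$} if
\[
\|Q\|_{T_{\phi\sqcup\xi}}\prec_L\eb^k(1+s+\hat s)^n\quad\text{for some }n=n(L).
\]
Orders add under multiplication. By (N2), (N3) and Section~\ref{sec:W}, $\delta_0(B)$ and $\delta V(B)$ have order $1$. The polynomials $P(B)$, $\theta W_j(V,B)$, $W_{j+1}(\Vpt,B)$ and $\hl$ have order $2$.

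We write $\mathcal O_k$ for any sum of $O_L(1)$ terms of the form $\exp(-\sum_{B\subset U}t_B\delta V(B))\,Q$, with $t_B\in[0,1]$ and $Q$ of order $k$, or for an average of such sums over the $t_B$. Apply (N5), then Lemma~\ref{lem:master} on each block of $U$, then \eqref{e:EG} and Lemma~\ref{lem:plus}. The result is
\begin{equation}\label{e:Ok}
\|e^{-\Vpt(U)}\,\E\,\mathcal O_k\|_+\prec_L\eb^k .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:lead}]
The element $\Ipt^U\hl(U,\hat B)$ is $e^{-\Vpt(U)}$ times a polynomial of order $2$. Apply \eqref{e:Ok}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:third}]
On a $j$-block, $\delta I=e^{-\Vpt}J$, where
\begin{equation}\label{e:J}
J=e^{-\delta V}\big(1+\theta W_j(V)\big)-1-W_{j+1}(\Vpt).
\end{equation}
Expand $e^{-\delta V}$ by Taylor's formula with integral remainder. Using $\delta V=\delta_0+P$ and \eqref{e:Wdiff}, we find
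\[
J=\mathcal O_1,\qquad J=-\delta_0+\mathcal O_2,\qquad J=J_2+\mathcal O_3,
\]
where
\[
J_2=-\delta_0-P+\tfrac12\delta_0^2+\theta W_j(V)-W_{j+1}(e^\Lap V).
\]
In particular, $J(B)J(B')=\delta_0(B)\delta_0(B')+\mathcal O_3$ for distinct blocks $B,B'$.

The factors $1+W_{j+1}$ in $\Ipt^{U\setminus X}$ and $\Ipt^U$ differ from $1$ by polynomials of order $2$, and they multiply terms of type $\mathcal O_1$. They can therefore be dropped at the cost of $\mathcal O_3$. By \eqref{e:Ok}, it suffices to prove the identity
\begin{equation}\label{e:alg}
\sum_{B:\,\overline B=U}\E J_2(B)+\sum_{\{B,B'\}:\,\overline{B\cup B'}=U}\E\,\delta_0(B)\delta_0(B')=\hl(U),
\end{equation}
where the second sum is over unordered pairs of distinct $j$-blocks.

We have $\E\delta_0=0$. Since $F_\pi(A,A')+F_\pi(A',A)=2F(A,A')$, we also have
\[
\E\,\delta_0(B)\delta_0(B')=c(B,B')+c(B',B),
\]
and this includes the case $B=B'$. Thus \eqref{e:key} gives
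\[
\E J_2(B)=c(B,B)-c(B,\Lambda)=-c(B,\Lambda\setminus B).
\]
If $U$ is one block, the terms $c(B,B')$ with $B,B'\subset U$ cancel in \eqref{e:alg}, leaving $-c(U,\Lambda\setminus U)$. If $U$ consists of two blocks $\hat B,\hat B'$, the first sum is empty and the second is $c(\hat B,\hat B')+c(\hat B',\hat B)$. In both cases we obtain $\hl(U)$.
\end{proof}

\section{Proof of Propositions~\ref{p:ip}--\ref{p:cl}}\label{sec:last}

Both proofs use the inequality $\G_j(X,\phi+\xi)\le\G_j(X,\phi)^2G_j(X,\xi)^2$, which follows from the triangle inequality.

\begin{proof}[Proof of Proposition~\ref{p:ip}]
By \eqref{e:J}, $\delta I(B)=e^{-\Vpt(B)}\mathcal O_1$, where only the block $B$ occurs in the exponent of $\mathcal O_1$. Lemma~\ref{lem:master}, with $Z=B$, gives
\[
\|\delta I(B)\|_{T_{\phi\sqcup\xi}}\le C_L\eb\,\G_{j+1}(B,\phi)^{\gamma/2}\hat G(B,\xi).
\]
This remains true when the weight $\h_j$ is lowered to $\h_j/2$. Since $\h_j/2+\hat\ell\le\h_j$, (N3) gives
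\[
\|\theta F\|_{T_{\phi\sqcup\xi}(\h_j/2\,\sqcup\,\hat\ell)}\le\|F\|_j\,\G_j(Y,\phi)^2G_j(Y,\xi)^2 .
\]
By (N5), (N1) and \eqref{e:EG},
\[
\|\E\,\delta I^X\theta F\|_{T_\phi(L^j,\h_j/2)}\le2^{|X|_j+|Y|_j}(C_L\eb)^{|X|_j}\|F\|_j\,\G_{j+1}(X,\phi)^{\gamma/2}\G_j(Y,\phi)^2 .
\]
Now apply Lemma~\ref{lem:plus}. If $X\neq\varnothing$, its factor $L^2$ is absorbed into $C_L$. If $X=\varnothing$, then $\E\theta F$ is admissible, so that factor occurs only when $\rho=L^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cl}]
Let $\kappa=\Gamma\|F\|_j+\|D\|_{T_0}$. Unprimed semi-norms are at scale $j$. Primed ones have length $L^{j+1}$ and weights $2\h_{j+1}$ and $\h_{\sigma,j+1}$.

\smallskip\noindent\emph{Zero field.} Let $D_0=e^{-\Vpt(X)}\Loc_X(e^{\Vpt(X)}F)$, which is supported in a box of size $L^j$. If $j+1=N$, then $D=D_0$. Otherwise, use Proposition~\ref{p:W} and Lemma~\ref{lem:loc}, the latter on a box of side $O(L^{j+1})$ and so with an $L$-dependent constant. They give $\|D-D_0\|_{T_0}\prec_L\eb^2\|F\|_{T_0}$. Since $\eb$ is small, $\|D_0\|_{T_0}\prec\kappa$ in both cases.

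Each component $\iota$ of $(1-\Loc_X)(e^{\Vpt(X)}F)$ is $d_\iota$-irrelevant; when $X(\iota)=\varnothing$ it is zero. Multiplication by an element of $\N$ preserves this property. Indeed, by the Leibniz rule, the pairing of a product with a monomial test function is a sum of products of pairings with factors of that monomial, and $d_\varnothing\ge d_a=d_b\ge d_{ab}$. So each $(F-D_0)_\iota$ is $d_\iota$-irrelevant, and Lemma~\ref{lem:contract}(i) gives
\[
\|F_\iota\|_{T_0'}\prec\|D_{0,\iota}\|_{T_0'}+L^{-d_\iota-1}\|(F-D_0)_\iota\|_{T_0}.
\]
We multiply by $\h_{\sigma,j+1}^{|\iota|}$ and sum over the $\iota$ with $F_\iota\ne0$. For such $\iota\ne\varnothing$, the set $X$ meets $\{a,b\}$, and admissibility gives $(\h_{\sigma,j+1}/\h_{\sigma,j})^{|\iota|}\prec L^{d_\iota}$. The second terms thus contribute $O(\Gamma\|F-D_0\|_{T_0})=O(\kappa)$.

In the first terms, the observable weight grows by $L$ only when $\iota\in\{a,b\}$ and $j<j_{ab}$. In that case $D_{0,\iota}$ has the same constant term as $F_\iota$, namely zero, so its semi-norm gains a factor $O(L^{-1})$. Hence $\|F\|_{T_0'}\prec\kappa$.

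\smallskip\noindent\emph{General field.} Fix a block $\hat B$ of $U$, and recall \eqref{e:s}. Lemma~\ref{lem:contract}(ii), applied to each component, gives
\[
\|F\|_{T'_\phi}\prec\kappa\,(1+s)^5\,\G_j(X,\phi).
\]
Apply (N5) and (N3) at length $L^{j+1}$, using $\hat\ell\le\h_{j+1}$. Since $(1+\hat s)^5\prec\hat G(\hat B,\xi)$, the Cauchy--Schwarz inequality and (N6) yield
\[
\|\E\theta F\|_{T_{\phi,j+1}}\le\E\|F\|_{T'_{\phi+\xi}}\prec\kappa\,(1+s)^5\,\G_j(X,\phi)^2 .
\]
Finally, $U$ has at most $16$ blocks. By \eqref{e:dom}, we can apply \eqref{e:basic} at scale $j+1$ on each of them, and obtain
\[
\|\Ipt^{U\setminus X}\|_{T_{\phi,j+1}}(1+s)^5\prec\G_{j+1}(U,\phi)^{\gamma/2}.
\]
The proposition follows from (N1) and Lemma~\ref{lem:plus}(i).
\end{proof}

\end{document}
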